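\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ZR}{\mathscr{Z}_R}
\newcommand{\ns}[1]{{}^{*}#1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}

\title{On expansions of $(\Z,+,0)$ by a linear recurrence sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
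Let $R$ be the set of values of an integer linear recurrence sequence. We give necessary and sufficient conditions for $(\Z,+,0,R)$ to be stable, and for it to be superstable. When $R\subset\N$, it is superstable exactly when no root of unity is a repeated root of the sequence. Stability holds in further cases, which come from sequences indexed by $\Z$. For instance, with $F_n$ the Fibonacci numbers, $\{F_n+n\mid n\in\Z\}$ gives a stable structure that is not superstable, whereas $\{F_n+n\mid n\in\N\}$ gives an unstable one. We also show that, in any stable expansion of $(\Z,+,0)$, a definable set containing the values of a non-constant polynomial is syndetic.
\end{abstract}

\section*{Introduction}

The first proper stable expansions $\ZR=(\Z,+,0,R)$ of the group of integers were found by D.~Palac\'in and R.~Sklinos \cite{PS} and by B.~Poizat \cite{Po}. Q.~Lambotte and F.~Point \cite[Theorem A]{LP} then proved that $\ZR$ is superstable of Lascar rank $\omega$ when $R$ is enumerated by a \emph{regular} sequence $(r_n)$. This means that $r_{n+1}/r_n\to\theta\in(1,\infty]$ and, if $\theta$ is algebraic, that $(r_n)$ satisfies the linear recurrence given by the minimal polynomial of $\theta$. G.~Conant \cite{C1} independently treated an overlapping family. The hypothesis in the algebraic case was considerably weakened by G.~Conant and M.~C.~Laskowski \cite{CL}, who allow any linear recurrence in which no root of unity is a repeated root. Some restriction is needed, since $\{2^n+n\mid n\in\N\}$ gives an unstable structure \cite{C2}.

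In this paper we settle the question for all linear recurrence sequences. We write $X=^*Y$ when $X$ and $Y$ differ by a finite set.

\begin{theoremi}\label{A}
Let $R=r(\N)$, where $r$ is an integer linear recurrence sequence. Then $\ZR$ is stable if and only if $R=^*v(\Z)\cup w(\N)$ for linear recurrence sequences $v:\Z\to\Z$ and $w:\N\to\Z$ such that:
\begin{enumerate}
\item[(a)] every root of unity has multiplicity at most $2$ in $v$ and at most $1$ in $w$;
\item[(b)] no repeated root of $v$ has a power which is a real quadratic irrational;
\item[(c)] if a root $\alpha$ of $v$ and a root $\beta$ of $w$ satisfy $\alpha^i=\beta^j$ with $i,j\in\Z\setminus\{0\}$, then they are roots of unity.
\end{enumerate}
\end{theoremi}

\begin{theoremi}\label{B}
Let $R=r(\N)$ be as above. Then $\ZR$ is superstable if and only if $R=^*\Pi\cup w(\N)$, where $\Pi$ is periodic and $w$ is a linear recurrence sequence with no repeated root of unity. The Lascar rank is then $1$ if $R=^*\Pi$ and $\omega$ otherwise. If $R\subset\N$, then $\ZR$ is superstable if and only if $r$ has no repeated root of unity.
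\end{theoremi}

The ``if'' part of Theorem \ref{B} is the theorem of Conant and Laskowski. The new statements are its converse and both directions of Theorem \ref{A}. The two theorems do not describe the same sets. For example, the increasing sequence
\[r_n=F_{2n+1}+(-1)^n\lceil n/2\rceil\qquad(n\ge1),\]
for which $r_{n+1}/r_n\to(3+\sqrt5)/2$, gives a structure that is \emph{strictly stable}, that is, stable and not superstable. This structure becomes unstable when the successor function of $R$ is added, which answers the stable case of a question in \cite[Section 2.1]{LP}.

To exclude polynomial sequences, such as the cubes of all integers, we prove the following result. Recall that a set is \emph{syndetic} if finitely many of its translates cover $\Z$.

\begin{theoremi}\label{C}
Suppose that $(\Z,+,0,X)$ is stable and that $p(\N)\subset X$ for some non-constant $p\in\Q[T]$. Then $X$ is syndetic.
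\end{theoremi}

The paper is organized as follows. Section \ref{s1} collects consequences of a theorem of J.-H.~Evertse on sums of $S$-units. In Section \ref{s2} we show that (a)--(c) imply stability, even when $v$ is named as a function. We describe the linear relations between the values of $v$ and their indices, set up a back-and-forth system, and count types. In Section \ref{s3} we prove Theorem \ref{C} and the necessity of (a)--(c). There we follow a run of consecutive terms of the sequence under an automorphism that changes the sign of the index. We finish with examples.

Strictly stable expansions of $(\Z,+,0)$ were first constructed in \cite{CEHJR}, by coding a graph on a very sparse set; see \cite{Gi} for superstable expansions of large rank. Several ideas below have earlier sources. The treatment of polynomial-exponential equations in Section \ref{s1} follows the method of M.~Laurent \cite{La}, whose work also underlies \cite{CL}. The closed subspaces of Section \ref{s2} are modelled on the self-sufficient sets of E.~Hrushovski \cite{Hr}. The induction in Theorem \ref{C} is van der Corput differencing. Recovering the index $n$ from consecutive terms is the observation behind the example $2^n+n$ in \cite{C1,C2}.

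\subsection*{Notation and convention}

An \emph{exponential polynomial} is a finite sum $g(n)=\sum_\alpha P_\alpha(n)\alpha^n$, where the $\alpha$ are distinct non-zero algebraic numbers and the $P_\alpha$ are non-zero polynomials with algebraic coefficients. The $\alpha$ are the \emph{roots} of $g$, and $1+\deg P_\alpha$ is the \emph{multiplicity} of $\alpha$. The empty sum is allowed. We call $g$ a \emph{recurrence sequence} if $g(\N)\subset\Z$, and \emph{two-sided} if $g(\Z)\subset\Z$. Every integer solution of a linear recurrence has this form, apart from finitely many terms.

We use the following standard facts \cite{EPSW}. The roots of a recurrence sequence $g$ are algebraic integers, and $g$ is ultimately periodic modulo every integer. It is two-sided exactly when its roots are units, and it is then periodic modulo every integer. Each function $n^l\alpha^n$ with $l\le\deg P_\alpha$ is a linear combination of shifts of $g$. \emph{Splitting} $g$ into the sequences $g(tn+i)$, $0\le i<t$, replaces roots by their $t$-th powers. The inverse operation, \emph{interleaving}, replaces them by some of their $t$-th roots. In both cases, the multiplicity of a new root is at most the largest multiplicity of a root from which it comes.

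A \emph{periodic} set is a finite, possibly empty, union of cosets of non-zero subgroups of $\Z$. Definitions may use integer parameters, and automorphisms fix $1$.

We work in a monster model $\ns\Z$ of $\mathrm{Th}(\Z,+,\cdot,<)$, whose types we call \emph{arithmetic}. Number fields, recurrence sequences and the absolute logarithmic height $h$ extend to it. Elements of $\ns\Z\setminus\Z$ are \emph{infinite}. For infinite $N$, we write $x=o(N)$ if $x/N$ is infinitesimal and $x=O(N)$ if it is finite. By saturation, an arithmetically definable set that is invariant under the automorphisms of a reduct is definable in that reduct. We let $V$ be the $\Q$-span of $\ns\Z$. The residue map $\ns\Z\to\widehat\Z$ extends to a $\Q$-linear map $\rho:V\to\widehat\Z\otimes\Q$, and $x\in\ns\Z$ if and only if $\rho(x)\in\widehat\Z$. For stable groups we refer to \cite{Pi}.

\section{Equations in recurrence sequences}\label{s1}

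Fix a Galois number field $K\subset\mathbf C$ and a finitely generated, torsion-free, Galois-stable subgroup $\Gamma\le K^\times$. In this section, exponential polynomials have coefficients in $K$ and roots in $\Gamma$. Any finite family of recurrence sequences can be brought to this form by splitting.

For $\alpha\in\Gamma\setminus\{1\}$, the elements of $\Gamma$ having a non-zero power in $\langle\alpha\rangle$ form an infinite cyclic group, the \emph{class} of $\alpha$. The height extends to a norm on $\Gamma\otimes\mathbf R$. In particular, $h(\alpha^i\beta^j)$ is comparable to $|i|+|j|$ when $\alpha$ and $\beta$ are multiplicatively independent. A vanishing sum is \emph{non-degenerate} if no non-empty proper subsum vanishes.

\begin{fact}[{\cite[Theorem 1]{Ev}}]\label{ev}
Let $\mathcal S$ be a finite set of places of $K$ containing the archimedean ones, and let $k\ge2$. Only finitely many points $x\in\mathbf P^{k-1}(K)$ have $\mathcal S$-integral coordinates $x_1,\dots,x_k$ such that $x_1+\dots+x_k=0$ is non-degenerate and $\prod_{\nu\in\mathcal S}\prod_i\|x_i\|_\nu\le H(x)^{1/2}$. Here $H(x)=\prod_\nu\max_i\|x_i\|_\nu$ is the absolute multiplicative height.
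\end{fact}

\begin{lemma}\label{height}
For each $k\ge2$ there is $C$ such that, if $\sum_{l=1}^ka_l\gamma_l=0$ is non-degenerate with $a_l\in K^\times$ and $\gamma_l\in\Gamma$, then $h(\gamma_i/\gamma_j)\le C(1+\max_lh(a_l))$ for all $i,j$.
\end{lemma}
\begin{proof}
Choose $\mathcal S$ so that $\Gamma$ consists of $\mathcal S$-units, and put $B=1+\max_lh(a_l)$. Let $D$ be a common denominator of the $a_l$ with $\log D=O(B)$, and put $x_l=Da_l\gamma_l$. The product in Fact \ref{ev} is at most $\exp(O(B))$, and $h(\gamma_i/\gamma_j)\le\log H(x)+2B$. Either $\log H(x)=O(B)$, or $x$ is one of the finitely many points of Fact \ref{ev}. The bound follows in both cases.
\end{proof}

For infinite $N>0$, put $K_N=\{a\in\ns K\mid h(a)=o(N)\}$. This is a Galois-stable subfield, relatively algebraically closed in $\ns K$. It contains $K$ and every $n\in\ns\Z$ with $n=O(N)$.

\begin{lemma}\label{sep}
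Elements of $\ns\Gamma$ lying in distinct cosets of $\ns\Gamma\cap K_N$ are linearly independent over $K_N$.
\end{lemma}
\begin{proof}
In a minimal relation, all quotients of these elements have height $o(N)$, by Lemma \ref{height}.
\end{proof}

\begin{lemma}\label{rec}
Let $g$ be a non-zero exponential polynomial.
\begin{enumerate}
\item $g$ has finitely many zeros in $\Z$. If it has a root $\ne1$, then $h(g(n))\ge\varepsilon|n|$ for some $\varepsilon>0$ and all large $|n|$.
\item If $c\in K^\times$ and $g(k)\in c\Gamma$ for a set of $k\in\N$ of positive upper density, then $g(k)=c'\alpha^k$ for some $c'$ and $\alpha$.
\item Suppose that $g$ is a recurrence sequence with a root $\neq1$. If $n_1,\dots,n_k$ are positive, infinite and distinct modulo $\Z$, then $g(n_1),\dots,g(n_k)$ are linearly independent over $\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For infinite $n$, the $P_\alpha(n)$ are non-zero elements of $K_{|n|}$, and the $\alpha^n$ lie in distinct cosets. So Lemma \ref{sep} gives $g(n)\neq0$, and $g(n)\notin K_{|n|}$ if there is a root $\ne1$. This proves (1).

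In (2), we have $g(n)\in c\,\ns\Gamma$ for some infinite $n$, so the same argument shows that $g(k)=P(k)\alpha^k$. Only $(\log X)^{O(1)}$ elements of $\Gamma$ have height $O(\log X)$. If $P$ were non-constant, the set of $k$ with $P(k)\in c\Gamma$ would therefore have density zero.

For (3), suppose that $\sum_ic_ig(n_i)=0$ with all $c_i\ne0$. Let $N=\max n_i$ and let $\beta$ be a root of maximal modulus. By Kronecker's theorem, $|\beta|>1$. If $\alpha^{n_i}\beta^{-N}\in K_N$, then $n_i\log|\alpha|=N\log|\beta|+o(N)$. This forces $n_i=N+o(N)$, and then $\alpha=\beta$. By Lemma \ref{sep},
\[\sum_{n_i=N+o(N)}c_iP_\beta(n_i)\beta^{n_i}=0.\]
But the other terms of this sum are infinitesimal compared with the term having $n_i=N$.
\end{proof}

\begin{lemma}\label{sparse}
Fix $c\in K$, $P_1,\dots,P_k\in K[T]$, $\alpha_1,\dots,\alpha_k\in\Gamma\setminus\{1\}$ and an integer $D\ge1$. The number of $z\in\frac1D\Z$ with $|z|\le X$ of the form $c+\sum_lP_l(n_l)\alpha_l^{n_l}$, where $\bar n\in\Z^k$, is $O((\log X)^k)$.
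\end{lemma}
\begin{proof}
If $z\ne c$, take a minimal subsum equal to $z-c$, and let $N$ be the largest $|n_l|$ occurring in it. Lemma \ref{height} gives $N=O(\log X+\log(N+2))$, so $N=O(\log X)$.
\end{proof}

\section{Expansion by a two-sided recurrence sequence}\label{s2}

This section is devoted to the following theorem, which contains the ``if'' part of Theorem \ref{A}.

\begin{theorem}\label{stable}
If $v$ and $w$ satisfy (a)--(c), then the expansion of $(\Z,+,0)$ by the function $v$ and the set $w(\N)$ is stable.
\end{theorem}

We take the case $v=0$ from the literature.

\begin{fact}[{\cite[Theorem 4.9]{CL}, \cite[Theorem 1]{PS}}]\label{cl}
If $w$ is a recurrence sequence with no repeated root of unity and $B\subset w(\N)$ is infinite, then $(\Z,+,0,B)$ is superstable of Lascar rank $\omega$.
\end{fact}

Split $v$ and $w$ into sequences $v_i$ and $w_j$ with roots in a group $\Gamma$ as in Section \ref{s1}. Let $\G$ be the set of generators of the classes of the roots $\ne1$ of the $v_i$. It is a finite set of units, stable under Galois conjugation and inversion. If $\G=\emptyset$, the $v_i$ are affine functions and Fact \ref{cl} applies. So we assume $\G\ne\emptyset$.

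Let $\mu$ bound the multiplicities in the $v_i$. Let $\F$ be the $\Q$-vector space of rational-valued exponential polynomials whose roots lie in $\G$, have multiplicity at most $\mu$, and are simple if they have degree $2$ over $\Q$. This space is non-zero and finite-dimensional, and it is stable under the substitutions $n\mapsto\pm n+c$ with $c\in\Z$. Fix a basis $E=(E_1,\dots,E_d)$ consisting of two-sided recurrence sequences.

Each root $\neq 1$ of $v_i$ is $\gamma^l$ for a unique $\gamma\in\G$ and $l\geq1$. So, by (a) and (b),
\[v_i(n)=a_in+b_i+\sum_{l\ge1}f_{il}(ln)\]
with $a_i,b_i\in\Q$ and finitely many non-zero $f_{il}\in\F$. It therefore suffices to prove that $(\ns\Z,+,E,W)$ is stable, where $W=w(\ns\N)$. Let $A_0$ be the $\Q$-span of $W\cup\{1\}$.

\subsection{Linear relations}

Call $n,m\in\ns\Z$ \emph{equivalent} if $n-m\in\Z$ or $n+m\in\Z$. A tuple $\bar n$ is \emph{$\kappa$-spread} if $|n_i|>\kappa$ for all $i$ and $|n_i\pm n_j|>\kappa$ for all $i\ne j$. It is \emph{spread} if it is $\kappa$-spread for all $\kappa\in\N$.

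\begin{proposition}\label{key}
Let $\bar n$ be spread, $f_1,\dots,f_k\in\F\setminus\{0\}$, $a\in A_0$ and $N=\max|n_i|$. Then $a+\sum_if_i(n_i)\notin K_N$.
\end{proposition}
\begin{proof}
Suppose that the sum lies in $K_N$. We may assume that all $n_i$ are positive and that $n_1=N$. By (a), $a$ is a constant plus a sum of terms $P(m)\beta^m$, where $P\in K[T]$, $m\in\ns\N$ and $\beta\ne1$ is a root of some $w_j$. Let $N'$ be the largest such $m$. If $N=o(N')$, then by Lemma \ref{sep} the terms with $\beta^m\notin K_{N'}$ add up to $0$, and we delete them. After repeating this, every remaining $m$ is $O(N)$.

Let $\gamma$ be a root of $f_1$, and let $P_i$ be the coefficient of $\gamma^n$ in $f_i(n)$. By (c), no $\beta^m$ lies in the coset of $\gamma^N$ modulo $K_N^\times$. Neither does any $\gamma'^{\,n_i}$ with $\gamma'\in\G\setminus\{\gamma\}$; for $\gamma'=\gamma^{-1}$ this uses $n_i>0$. So Lemma \ref{sep} gives a non-degenerate relation
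\[\sum_{i\in I}P_i(n_i)\gamma^{n_i}=0,\]
where $|I|\ge2$ and $P_i\neq0$ for $i\in I$. The number $D=\max_{i,j\in I}|n_i-n_j|$ is infinite. If all the $P_i(n_i)$ were in $K_D$, Lemma \ref{sep} would give a vanishing proper subsum. Hence, for some $i_0\in I$, the polynomial $P_{i_0}$ is non-constant and $y=n_{i_0}\notin K_D$.

By the definition of $\F$, the unit $\gamma$ now has degree at least $3$. Its conjugates in its own class generate that class, so they are $\gamma^{\pm1}$. Therefore some conjugate $\gamma'=\sigma(\gamma)$ is multiplicatively independent of $\gamma$.

Put $d_i=n_i-y$. Then $y$ is a root of
\[\Phi(T)=\sum_{i\in I}P_i(T+d_i)\gamma^{d_i}\]
and of $\sigma(\Phi)$. The coefficient of degree $\max\deg P_i$ in $\Phi$ is a non-empty sum of terms $c_i\gamma^{d_i}$ with $c_i\in K^\times$. The differences of the $d_i$ are infinite, so one term dominates in any embedding with $|\gamma|>1$. Thus $\Phi\ne0$.

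Choose $e_1,\dots,e_s$ in the group generated by the $d_i$ that form a basis of this group modulo its elements which are $o(D)$. Then $y$ is algebraic over both $K_D(\gamma^{e_1},\dots,\gamma^{e_s})$ and $K_D(\gamma'^{\,e_1},\dots,\gamma'^{\,e_s})$. Distinct monomials in these $2s$ generators lie in distinct cosets of $\ns\Gamma\cap K_D$. By Lemma \ref{sep}, the generators are algebraically independent over $K_D$. So $y$ is algebraic over $K_D$, and hence $y\in K_D$, a contradiction.
\end{proof}

\subsection{Closed subspaces}

By a \emph{subspace} we mean a $\Q$-subspace of $V$ containing $A_0$. For $n\in\ns\Z$, put $\F(n)=\{f(n)\mid f\in\F\}$ and $\langle n\rangle=\Q n+\F(n)$.

\begin{definition}
Let $A$ be a subspace.
\begin{enumerate}
\item An element $n\in\ns\Z$ is \emph{interior} to $A$ if $\langle n\rangle\subset A$.
\item A non-empty spread tuple $\bar n$ is \emph{tied} over $A$ if for each $i$ there is a relation
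\[\sum_j\big(f_{ij}(n_j)+t_{ij}n_j\big)\in A,\qquad f_{ij}\in\F,\quad t_{ij}\in\Q,\quad f_{ii}\ne0.\]
\item $A$ is \emph{closed} if every entry of every tuple tied over $A$ is interior to $A$.
\end{enumerate}
\end{definition}

Being interior depends only on the equivalence class of $n$, and all integers are interior. An infinite interior point is a tied tuple of length one. Deleting interior entries from a tied tuple leaves a tuple that is tied or empty.

Let $S_L$ be the set of sums of at most $L$ terms $cx$, where $x\in W\cup\{1\}$ and $c\in\Q$ has numerator and denominator bounded by $L$. These sets are definable, and their union is $A_0$. A \emph{system} $\Sigma$ consists of an integer $L$ and of $k\times k$ matrices $(f_{ij})$, $(t_{ij})$ as above. For $\bar b\in\ns\Q^k$, a \emph{solution} is a tuple $\bar n$ with $\sum_j(f_{ij}(n_j)+t_{ij}n_j)\in b_i+S_L$ for all $i$.

\begin{lemma}\label{fin}
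For each system $\Sigma$ there is $\kappa\in\N$ such that the set $X_\Sigma(\bar b)$ of $\kappa$-spread solutions has the following properties. It is finite for every $\bar b$. If $\bar b$ lies in a closed subspace $A$, then all entries of its elements are interior to $A$.
\end{lemma}
\begin{proof}
Suppose that no $\kappa$ makes all these sets finite. By saturation, for some $\bar b$ there is a non-constant sequence $(\bar n^s)_{s\in\N}$ of spread solutions, indiscernible in arithmetic. Let $J$ be the set of non-constant coordinates. An equality $n_i^0=\pm n_j^1+c$ with $c\in\Z$ would give $n_i^0=\pm n_j^2+c=n_i^1$. So the tuple $(n_j^s)_{j\in J,\,s\in\{0,1\}}$ is spread. Let $N=|n_i^s|$ be the largest absolute value of an entry. Subtracting the $i$-th relations for $\bar n^0$ and $\bar n^1$, we get
\[a+\sum_{j\in J}\big(f_{ij}(n_j^0)-f_{ij}(n_j^1)\big)=\sum_{j\in J}t_{ij}(n_j^1-n_j^0)\in K_N\]
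with $a\in A_0$. This contradicts Proposition \ref{key}.

By Proposition \ref{key} and saturation, we may increase $\kappa$ so that $\sum_{j\in J}f_{ij}(n_j)\ne0$ whenever $\bar n$ is $\kappa$-spread and $i\in J\subset\{1,\dots,k\}$. Now let $\bar n\in X_\Sigma(\bar b)$ with $\bar b$ in $A$. Choose a representative for each equivalence class of infinite entries, and rewrite the relations in terms of the representatives. In the $i$-th relation, the function applied to the representative of $n_i$ is non-zero, by the choice of $\kappa$. So the representatives, if there are any, are tied over $A$. Hence they are interior.
\end{proof}

\begin{corollary}\label{model}
If $M\prec\ns\Z$ in arithmetic, then $A_0+\Q M$ is closed and its set of interior points is $M$.
\end{corollary}
\begin{proof}
A tied tuple lies in some $X_\Sigma(\bar b)$ with $\bar b$ in $\Q M$. This set is finite and $M$-definable.
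\end{proof}

\begin{lemma}\label{closure}
Let $A$ be closed, and let $B\supset A$ have countable dimension over $A$. Then $B$ is contained in a closed subspace of countable dimension over $A$.
\end{lemma}
\begin{proof}
Call a family of tuples \emph{admissible} for $B$ if its members are tied over $B$, no entry is interior to $A$, and entries of distinct members are inequivalent.

Suppose first that $\delta=\dim B/A$ is finite and that $\bar n^0,\dots,\bar n^\delta$ is admissible. Put $U_j=B\cap(A+\sum_i\langle n_i^j\rangle)$. Successively discard any $U_j$ that is not contained in the sum of $A$ and the other remaining $U_l$. Each step lowers the dimension of the total sum, so a non-empty set $J$ of indices survives. For $j\in J$, the value of any relation for $\bar n^j$ over $B$ lies in $U_j$. It can therefore be expressed over $A$ by means of the other surviving tuples. So the concatenation of the surviving tuples is tied over $A$, which is impossible. Thus admissible families have at most $\delta$ members.

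In general, $B$ is the union of a countable chain of finite-dimensional extensions of $A$, so admissible families are countable. Put $B_0=B$. Obtain $B_{k+1}$ from $B_k$ by adding $\langle n\rangle$ for every entry $n$ of a maximal admissible family for $B_k$. If $\bigcup_kB_k$ were not closed, some tuple tied over it would have no entry interior to it. This tuple is tied over some $B_k$ and contradicts maximality.
\end{proof}

Call a subspace \emph{small} if its dimension over $A_0$ is small compared with the saturation of $\ns\Z$.

\begin{lemma}\label{steps}
Let $A$ be a small closed subspace.
\begin{enumerate}
\item Suppose that $n\in A\cap\ns\Z$ is not interior to $A$. Then $f(n)\notin A$ for $f\in\F\setminus\{0\}$, and $A+\F(n)$ is closed. Its interior points are those of $A$ and those equivalent to $n$.
\item For each $\xi\in\widehat\Z$ there is $g\in\ns\Z\setminus A$ with $\rho(g)=\xi$ such that $A+\Q g$ is closed and has the same interior points as $A$.
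\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first assertion holds because $n$ is not tied over $A$. Take a tuple tied over $A+\F(n)$, and delete the entries that are interior to $A$ or equivalent to $n$. Suppose that a non-empty tuple $\bar m$ remains. If the values of its relations all lie in $A$, then $\bar m$ is tied over $A$. Otherwise $(\bar m,n)$ is tied over $A$. Both cases contradict the closedness of $A$.

(2) Write $A=A_0+A_1$, with $A_1$ a $\Q$-space of small cardinality, and put $Z=A_0+\sum_{n\in\ns\Z}\F(n)$. The set $Z$ is covered by the extensions of countably many sets of the kind counted in Lemma \ref{sparse}. Only $o(X)$ integers in $[X,2X]$ lie within $\sqrt{2X}$ of a given finite union of such sets. By saturation, there is an infinite $g>0$ such that
\[\rho(g)=\xi,\qquad|g-z|>\sqrt g\ \text{ for }z\in Z,\qquad h(a)=o(\log g)\ \text{ for }a\in A_1.\]
In particular, $g\notin A$.

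Let $\bar n$ be tied over $A+\Q g$, and put $N=\max|n_j|$. Its relations have the form
\[\sum_jf_{ij}(n_j)-a_i=a_i'+t_ig-\sum_jt_{ij}n_j,\qquad a_i\in A_0,\quad a_i'\in A_1,\quad t_i\in\Q.\]
The left side lies in $Z$. If some $t_i\ne0$, then $|a_i'-\sum_jt_{ij}n_j|>|t_i|\sqrt g$, so $N>g^{1/3}$. Every right side then lies in $K_N$, and the relation for an index $i$ with $|n_i|=N$ contradicts Proposition \ref{key}. So all $t_i$ vanish. Thus $\bar n$ is tied over $A$, and its entries are interior to $A$.
\end{proof}

\subsection{Stability}

Let $\tau$ be an automorphism of $(\ns\Z,+,W)$, extended linearly to $V$. Say that an injective linear map $\varphi:A\to V$, defined on a small subspace, is a \emph{$\tau$-embedding} if:
\begin{itemize}
\item it agrees with $\tau$ on $A_0$ and preserves $\rho$;
\item it maps the interior points of $A$ onto those of $\varphi(A)$, and $\varphi(f(n))=f(\varphi(n))$ for all $f\in\F$ and all interior $n$;
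\item $\varphi(A)$ is closed.
\end{itemize}

\begin{proposition}\label{bf}
A $\tau$-embedding $\varphi$ with closed domain $A$ is elementary on $A\cap\ns\Z$ for the structure $(\ns\Z,+,E,W)$.
\end{proposition}
\begin{proof}
Such maps preserve $\ns\Z$, $W$ and the graphs of $+$ and $E$, and their inverses are $\tau^{-1}$-embeddings with closed domain. By back-and-forth and Lemma \ref{closure}, it suffices to extend $\varphi$ to a $\tau$-embedding of any closed $B\supset A$ of countable dimension over $A$.

\emph{Step 1: $\varphi$ extends to any $C\supset A$ of finite dimension over $A$.} Let $n_1,\dots,n_s$ be inequivalent points that are interior to $C$ but not to $A$. No subtuple is tied over $A$. Choosing the last entry first, we can therefore number them so that
\begin{equation}\label{tri}
f(n_j)\notin A+\Q n_j+\sum_{l<j}\langle n_l\rangle\qquad\text{for all }j\text{ and all }f\in\F\setminus\{0\}.
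\end{equation}
In particular $s\le\dim C/A$, and we take $s$ maximal.

Treat $j=1,\dots,s$ in turn. If $n_j$ is not yet in the domain, send it to an element with the same residue, given by Lemma \ref{steps}(2) applied to the current image. The image $n_j'$ of $n_j$ is not interior to the current image. Indeed, the interior points so far are the images of those of $A$ and of the points equivalent to some $n_l$ with $l<j$. Now send $f(n_j)$ to $f(n_j')$ for all $f\in\F$. This is well defined and injective, by \eqref{tri} and Lemma \ref{steps}(1). It preserves $\rho$, because $E$ is periodic modulo every integer. Finally, complete a basis of $C$ by elements of $\ns\Z$ and map these using Lemma \ref{steps}(2). At every stage the image is closed and has the required interior points.

\emph{Step 2: $\varphi$ extends to $B$.} Write $B=A_0\oplus B_1$, and choose a basis $(b_i)$ of $B$ over $A$ inside $\ns\Z$. By Proposition \ref{key}, the spaces $\F(n)$ for inequivalent infinite $n$ are independent over $A_0$. So the set of interior points of $B$ is small. We look for images of the $b_i$ such that the linear extension $\psi$ of $\varphi$ satisfies:
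\begin{enumerate}
\item[(i)] $\psi$ is injective and preserves $\rho$;
\item[(ii)] $\psi(E(n))=E(\psi(n))$ for every $n$ interior to $B$;
\item[(iii)] $X_\Sigma(\psi(\bar b))\subset\psi(X_\Sigma(\bar b))$ for every system $\Sigma$ and every $\bar b$ in $B_1$.
\end{enumerate}
By Lemma \ref{fin}, $X_\Sigma(\bar b)$ is a finite set of tuples of interior points of $B$. As $A_0=\bigcup_LS_L$, conditions (i)--(iii) form a small set of arithmetic formulas in the unknowns $\psi(b_i)$.

Given finitely many of these formulas, apply Step 1 to a subspace $C$ spanned over $A$ by finitely many $b_i$. Choose it to contain all the elements involved, and $\langle n\rangle$ for all the interior points $n$ involved. The resulting map $\psi$ satisfies the given instances of (i) and (ii). For (iii), let $\bar n'\in X_\Sigma(\psi(\bar b))$. Since $\psi(C)$ is closed, Lemma \ref{fin} shows that $\bar n'=\psi(\bar n)$ with $\bar n$ interior to $C$. Since $\psi(S_L)=S_L$, we get $\bar n\in X_\Sigma(\bar b)$.

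By saturation, some $\psi$ satisfies all of (i)--(iii). A tuple tied over $\psi(B)$ lies in some $X_\Sigma(\psi(\bar b))$ with $\bar b$ in $B_1$. By (iii), it is the image of a tuple of interior points of $B$. Together with (ii), this shows that $\psi(B)$ is closed and that its interior points are exactly the images of those of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $M\prec\ns\Z$ have cardinality $\lambda=\lambda^{\aleph_0}$, and put $A=A_0+\Q M$. Given $b\in\ns\Z$, use Corollary \ref{model} and Lemma \ref{closure} to choose a closed $B\supset A+\Q b$ with a countable basis $(b_i)$ over $A$. By \eqref{tri}, the points interior to $B$ but not to $A$ fall into countably many equivalence classes. Choose representatives $n_l$.

Express $b$, the $n_l$ and the $E_j(n_l)$ as rational linear combinations of the $b_i$, of a countable tuple $\bar m$ from $M$, and of a countable tuple $\bar q$ from $W$. Record the coefficients, the residues $\rho(b_i)$, the tuple $\bar m$, and the type of $\bar q$ over $M$ in $(\ns\Z,+,W)$. This last structure is stable by Fact \ref{cl}, so there are at most $\lambda$ possible records.

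Suppose that $b$ and $b'$ have the same record. Choose an automorphism $\tau$ of $(\ns\Z,+,W)$ over $M$ sending $\bar q$ to $\bar q'$. Extend $\tau|_A$ linearly by $b_i\mapsto b_i'$. This is a $\tau$-embedding of $B$ onto $B'$ that fixes $M$ and sends $b$ to $b'$. By Proposition \ref{bf}, $b$ and $b'$ have the same type over $M$ in $(\ns\Z,+,E,W)$. Hence this structure is $\lambda$-stable.
\end{proof}

\section{Recurrence sequences in a stable expansion}\label{s3}

\subsection{Polynomials}

\begin{lemma}\label{groups}
In a stable expansion of $(\Z,+,0)$, every uniformly definable family of subgroups of $\Z^k$ is finite.
\end{lemma}
\begin{proof}
For $k=1$, the finite intersections of an infinite family would contain an infinite descending chain. This contradicts the chain condition of Baldwin and Saxl \cite{BS}.

For $k>1$, by induction we may assume that all members $H$ have the same first projection $d\Z$ and the same intersection $\{0\}\times H_0$ with $\{0\}\times\Z^{k-1}$. We may also assume $d\ne0$. Then $H$ is determined by the class modulo $H_0$ of any $c$ with $(d,c)\in H$. If infinitely many classes occur, some linear form $\ell:\Z^{k-1}\to\Z$ vanishing on $H_0$ is unbounded on them. The groups $\{\ell(z')\mid(z,z')\in H\}=\ell(c)\Z$ then contradict the case $k=1$.
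\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For this proof, add a predicate for $X$ to the language of arithmetic. Genericity and independence refer to the stable reduct $(\ns\Z,+,\ns X)$. Fix an uncountable small $M\prec\ns\Z$. The group $(M,+)$ acts by translation on the compact space of arithmetic types over $M$ of elements larger than all of $M$. Choose a minimal non-empty closed invariant subset $\Omega$, and let $x$ realize a type in $\Omega$. We prove the following by induction on $D\ge1$.

\emph{Claim. Let $f=(f_1,\dots,f_k)$ be polynomials of degree $D$ over $M$ whose leading coefficients $c_1,\dots,c_k$ are linearly independent over $\Q$. Then $f(x)$ is generic in $\ns\Z^k$ over $M$.}

Let $D=1$. Fix a formula $\phi(\bar z,\bar y)$ of the reduct, and let $\Delta$ be the formula $\phi(\bar z+\bar z',\bar y)$ with parameter variables $\bar z',\bar y$. The map $f$ induces a continuous map $\Omega\to S_\Delta(M)$, under which translation by $s\in M$ becomes translation by $s\bar c$. Its image is a minimal closed invariant set for this action. By stability the image has an isolated point, so it is finite. Hence the stabilizer of the $\Delta$-type of $f(x)$ contains $s\bar c$ for some integer $s\ge1$. This stabilizer is definable over $M$, so by Lemma \ref{groups} it is the extension of a subgroup of $\Z^k$. No non-zero rational linear form vanishes at $\bar c$, so this subgroup has finite index. As $\phi$ was arbitrary, $f(x)$ is generic.

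Let $D>1$, and suppose that $f(x)$ lies in a non-generic set $Y$ definable over $M$ in the reduct. By minimality and compactness, finitely many translates of $\{y\in M\mid f(x+y)\in Y\}$ cover $M$. So this set contains elements $y_\xi$, $\xi<\omega_1$, that are linearly independent over the countable field $\Q(\bar c)$. Put $g_\xi(T)=f(T+y_\xi)-f(T)$. The components of the $g_\xi$ have degree $D-1$, and their leading coefficients $Dc_jy_\xi$ are linearly independent over $\Q$. By induction, the $g_\xi(x)$ are independent generics over $M$. By the local character of forking, some $g_\xi(x)$ is independent from $f(x)$ over $M$. Then $f(x+y_\xi)=f(x)+g_\xi(x)$ is generic over $M$, although it lies in $Y$. This proves the claim.

Replacing $p(T)$ by $p(sT)$ for a suitable $s\geq1$, we may assume $p\in\Z[T]$. By the claim, $\ns X$ contains the generic element $p(x)$. So $X$ is generic, that is, syndetic.
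\end{proof}

\subsection{Automorphisms and linked sequences}

Throughout this subsection, $R=r(\N)$ for a recurrence sequence $r$, and $\ZR$ is stable. Automorphisms are those of $(\ns\Z,+,\ns R)$.

Split $r$ into sequences with roots in a group $\Gamma$ as in Section \ref{s1}. Let $q\geq1$ be a common multiple of the slopes of those that are polynomials of degree $1$. Up to a finite set, each of these covers a union of half-lines of cosets of $q\Z$. The ranges of the other sequences have density zero, by Lemma \ref{rec}(1). Let $\Pi$ be the union of the cosets of $q\Z$ that are contained in $R$ up to a finite set. For any other coset $C$, the set $R\cap C$ has density zero on a half-line, so it is not syndetic. By Theorem \ref{C}, it contains no set $p(\N)$ with $p$ a non-constant polynomial.

Put $R'=R\setminus\Pi$. Split again and delete initial terms, so that each sequence stays in one coset of $q\Z$. We obtain
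\[R'=^*u_1(\N)\cup\dots\cup u_s(\N),\]
where each $u_j:\N\to R'$ is a recurrence sequence with roots in $\Gamma$, at least one of which is not $1$.

Choose $e\ge1$ divisible by the index of $\langle\beta\rangle$ in the class of $\beta$, for every root $\beta\ne1$ of every $u_j$. We call the sequences $n\mapsto u_j(en+i)$, $0\le i<e$, the \emph{pieces} of $R$. More generally, call a recurrence sequence $u:\N\to R'$ \emph{suitable} if it has a root $\ne1$ and all its roots are $e$-th powers of elements of $\Gamma$. The pieces are suitable.

\begin{lemma}\label{chain}
Let $u$ be suitable, $n>0$ infinite and $\tau$ an automorphism. There are an index $j$, an integer $a\ne0$ and an infinite $m>0$ such that $\tau(u(n+k))=u_j(m+ak)$ for all $k\in\Z$.
\end{lemma}
\begin{proof}
The elements $y_k=\tau(u(n+k))$ are infinite, lie in $\ns R'$ and satisfy the recurrence of $u$. Write $y_k=u_{j_k}(m_k)$ with $m_k>0$ infinite. The $y_k$ span a finite-dimensional space over $\Q$. By Lemma \ref{rec}(3), the pair $(j_k,m_k+\Z)$ takes finitely many values. So there are $j$, $m$ and a set $I\subset\N$ of positive upper density such that $y_k=u_j(m+d_k)$ with $d_k\in\Z$ for $k\in I$.

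By Lemma \ref{rec}(1), the elements $m^l\beta^m$, for $l\in\N$ and $\beta\in\Gamma$, are linearly independent over $K$. Fix a root $\beta\ne1$ of $u_j$, of multiplicity $\delta+1$. Choose a $K$-linear map $\ell:\ns K\to K$ that extracts the coefficient of $m^\delta\beta^m$ on the span of these elements. Then $k\mapsto\ell(y_k)$ is an exponential polynomial whose roots are roots of $u$. It equals $c\beta^{d_k}$ on $I$, for a fixed $c\in K^\times$. By Lemma \ref{rec}(2), it has the form $c'\alpha^k$ with $\alpha$ a root of $u$.

Thus $\alpha^{k-l}=\beta^{d_k-d_l}$ for $k,l\in I$, and $\alpha$ lies in the class of $\beta$. As $\alpha$ is an $e$-th power, $\alpha=\beta^a$ for some $a\in\Z$. Hence $d_k-ak$ is constant on $I$, and after translating $m$ we may assume $d_k=ak$. The sequence $y_k-u_j(m+ak)$ vanishes on $I$. Its image under any $K$-linear map $\ns K\to K$ is an exponential polynomial with roots in $\Gamma$. By Lemma \ref{rec}(1), the sequence vanishes on $\Z$. Finally $a\ne0$, because $y_k$ is not constant.
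\end{proof}

Let $\D$ be the set of units $\alpha\in\Gamma\setminus\{1\}$ such that the function $n\mapsto\alpha^n$ on $\Z$ is definable in $\ZR$, by means of its coordinates in a basis of $K$. If $\alpha\in\D$ and $\beta^j=\alpha^i$ with $\beta\in\Gamma\setminus\{1\}$ and $j\geq1$, then $\beta\in\D$, since $\beta^{jn+l}=\beta^l\alpha^{in}$. Call a suitable sequence \emph{linked} if it has $1$ as a repeated root or has a root in $\D$.

\begin{proposition}\label{linked}
Let $u$ be linked. Then $u$ is two-sided, $u(\Z)\setminus R$ is finite, and the function $u:\Z\to\Z$ is definable in $\ZR$. Consequently, all its roots other than $1$ lie in $\D$.
\end{proposition}
\begin{proof}
Take $n$, $\tau$, $j$, $a$, $m$ as in Lemma \ref{chain}. Extend $\tau$ $K$-linearly to $K\otimes V\subset\ns K$. We compare the two sides of
\[\tau(u(n+k))=u_j(m+ak)\]
as exponential polynomials in $k$. Each root $\alpha$ of $u$ corresponds to a root $\beta$ of $u_j$ with $\beta^a=\alpha$, of the same multiplicity $\delta+1$. Let $c$ and $c'$ be the leading coefficients of the corresponding polynomials.

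Suppose that $u$ has a root $\alpha\in\D$. Then $\tau(\alpha^n)=\alpha^{\tau(n)}$, and the coefficients of $k^\delta\alpha^k$ give $c\alpha^{\tau(n)}=c'a^\delta\beta^m$. So $\beta^{m-a\tau(n)}\in K$. Otherwise, take $\alpha=1$, so that $\delta\ge1$. The coefficients of $k^\delta$ and $k^{\delta-1}$ give $c=c'a^\delta$ and $\delta c\,\tau(n)-\delta c'a^{\delta-1}m\in K$. In both cases, $b=m-a\tau(n)$ is an integer.

Put $g(k)=u_j(ak+b)$, so that $\tau(u(n+k))=g(\tau(n)+k)$. For every large prime $p$, the functions $u$ and $g$ are $p$-integral on $\Z$ and periodic modulo $p$. Since $\tau$ preserves residues,
\[u(n+k)\equiv g(\tau(n)+k)\equiv g(n+k)\pmod p\qquad(k\in\Z).\]
So $u\equiv g\pmod p$ on $\Z$ for all large $p$, and hence $u=g$. We have shown that
\begin{equation}\label{comm}
\tau(u(n))=u(\tau(n)),\qquad u(k)=u_j(ak+b)\ \ (k\in\Z),\qquad a\tau(n)>0,
\end{equation}
the last inequality because $m$ is positive and infinite.

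As $\ZR$ is stable, $\N$ is not definable in it. So we can choose $n$ and $\tau$ with $\tau(n)<0$. Then $a<0$, and \eqref{comm} gives $u(-k)\in R'$ for all $k\geq k_0$, say. The sequence $k\mapsto u(-k-k_0)$ is therefore a recurrence sequence. Hence the roots of $u$ are units and $u$ is two-sided. This reversed sequence is also suitable and linked. Applying the first equality of \eqref{comm} to it and to $u$, we see that $u$ commutes with every automorphism on all of $\ns\Z$. So $u$ is definable. The last assertion follows because each $\alpha^n$ is a linear combination of shifts of $u$.
\end{proof}

\begin{lemma}\label{mult}
In a linked sequence $u$, the root $1$ has multiplicity at most $2$, and no repeated root has a power which is a real quadratic irrational.
\end{lemma}
\begin{proof}
Linear combinations of shifts of $u$ are definable. If $1$ had multiplicity at least $3$, then $n\mapsto n^2$, and hence multiplication, would be definable. This contradicts stability.

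Suppose that a repeated root has a power which is a real quadratic irrational. Then it has a power $\eta>1$ which is a real quadratic unit of norm $1$, and the functions $\eta^n$ and $n\eta^n$ are definable. Put
\[L_i=\eta^i+\eta^{-i},\qquad U_j=\frac{\eta^j-\eta^{-j}}{\eta-\eta^{-1}}.\]
These are integers. For $d=L_i$ we have
\[y\,\eta^{y\pm d}=(y\pm d)\eta^{y\pm d}\mp\big(\eta^{y\pm d+i}+\eta^{y\pm d-i}\big),\]
so $y\eta^{y+d}$ and $y\eta^{y-d}$ are definable functions of $(y,i)$. The equation $yU_d=U_j$ is equivalent to
\[y\eta^{y+d}-y\eta^{y-d}=\eta^{y+j}-\eta^{y-j}.\]
Thus the relation $U_{L_i}\mid U_j$ is definable in $(i,j)$. The Lucas sequence $(U_j)$ is strictly increasing on $\N$ and satisfies $\gcd(U_d,U_j)=U_{\gcd(d,j)}$. So this relation says that $j\in L_i\Z$. These subgroups contradict Lemma \ref{groups}.
\end{proof}

\subsection{Main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
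The ``if'' part follows from Theorem \ref{stable}. Conversely, suppose that $\ZR$ is stable. Let $v$ interleave the linked pieces and the sequences $n\mapsto qn+b$ enumerating the cosets in $\Pi$. Let $w$ interleave the remaining pieces. We take the zero sequence when there is nothing to interleave.

By Proposition \ref{linked}, $v$ is two-sided and $R=^*v(\Z)\cup w(\N)$. Conditions (a) and (b) follow from Lemma \ref{mult} and the definition of a linked piece. The roots $\ne1$ of the linked pieces lie in $\D$, and those of the other pieces do not. Since $\D$ is closed under multiplicative dependence in $\Gamma\setminus\{1\}$, condition (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $R=^*\Pi\cup w(\N)$, then $\ZR$ has the same definable sets as $(\Z,+,0,w(\N)\setminus\Pi)$. So Fact \ref{cl} gives the ``if'' part and the rank.

For the converse, it suffices to show that a stable $\ZR$ is not superstable when some piece has $1$ as a repeated root. Such a piece is linked. Let $\gamma$ generate the class of one of its roots $\neq1$. Then $\gamma\in\D$, so $f(n)=\mathrm{Tr}_{K/\Q}(\gamma^n)$ is definable. Moreover, $f$ is a non-zero element of the space $\F$ that Section \ref{s2} attaches to the sequences $v,w$ just constructed, split back into their constituents.

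Let $x,y$ be independent generic elements for $\ZR$, and put $z=f(x)+f(y)$. The pair $(x,y)$ is spread. By Lemma \ref{fin}, for some $\kappa$ there are only finitely many $\kappa$-spread pairs $(x',y')$ with $f(x')+f(y')=z$. So $(x,y)$ and $z$ are interalgebraic. If $\ZR$ were superstable, of rank $\zeta>0$, the Lascar inequalities would give
\[\zeta\ge U(z)=U(x,y)=\zeta\oplus\zeta,\]
which is impossible.

Finally, suppose that $R\subset\N$, so that the set $\Pi$ of the previous subsection is empty. If $r$ has a repeated root of unity, then, in any splitting with roots in $\Gamma$, some sequence has $1$ as a repeated root. If $\ZR$ is stable, the same is therefore true of some piece, and $\ZR$ is not superstable.
\end{proof}

The proofs give a test that can be applied directly to $r$, as the following examples show.

\begin{example}
\leavevmode
\begin{enumerate}
\item The set $\{F_n+n\mid n\in\Z\}$ gives a strictly stable structure: take $v(n)=F_n+n$ and $w=0$, and note that every piece has $1$ as a repeated root. The set $\{F_n+n\mid n\in\N\}$ gives an unstable structure, since the conclusion of Proposition \ref{linked} fails.
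\item The set $\{nF_n+n\mid n\in\Z\}$ gives an unstable structure, by Lemma \ref{mult}. Let $(T_n)_{n\in\Z}$ be the Tribonacci sequence, whose roots are cubic units. Then $\{nT_n+n\mid n\in\Z\}$ gives a strictly stable structure. So condition (b) marks a real boundary.
\item If $p$ is an integer-valued polynomial of degree at least $2$, then $p(\Z)$ gives an unstable structure, by Theorem \ref{C}. This includes the set of cubes.
\end{enumerate}
\end{example}

\begin{corollary}
Let $R\subset\N$ be enumerated by $r_n=F_{2n+1}+(-1)^n\lceil n/2\rceil$, $n\ge1$, and let $S$ be the successor function of $R$. Then $\ZR$ is strictly stable, and $(\Z,+,0,R,S)$ is unstable.
\end{corollary}
\begin{proof}
Put $v(k)=F_{4k+1}+k$. Then $v(k)=r_{2k}$ and $v(-k)=r_{2k-1}$ for $k\ge1$, and $v(0)=r_1$. So $R=v(\Z)$, and $\ZR$ is strictly stable by Theorems \ref{A} and \ref{B}. All pieces are linked, so $v$ is definable in $\ZR$ by Proposition \ref{linked}. The formula $S(v(k))=v(-k)$ defines the negative integers.
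\end{proof}

In this example $v(k+1)-7v(k)+v(k-1)=-5k$, so a finite sumset of $R\cup-R$ contains $5\Z$. Thus $R$ is not sufficiently sparse in the sense of \cite{C1}, and the sparsity arguments of \cite{C1,LP} cannot establish its stability.

Theorems \ref{A} and \ref{B} concern recurrence sequences only. They replace the algebraic case of the regularity hypothesis of \cite{LP} by exact conditions within that class, and complement the transcendental and infinite cases treated there. We do not address sequences whose ratios have an algebraic limit but which satisfy no linear recurrence.

\end{document}
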